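\documentclass[11pt,a4paper]{amsart}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}

\theoremstyle{remark}
\newtheorem*{claim}{Claim}

\DeclareMathOperator{\Int}{int}

\begin{document}
\title[Topologically minimal surfaces of high genus]
{A short proof of Lee's theorem on topologically minimal surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Lee's theorem that an incompressible surface
gives rise to topologically minimal surfaces of unbounded genus.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, a surface $S$ in a $3$-manifold $M$ is closed, connected, orientable and two-sided.
Its {\em disk complex} $\mathcal{D}_S$ has
\begin{itemize}
\item one vertex for each isotopy class of compressing disks for $S$, and
\item one simplex for each finite set of classes that can be realized disjointly.
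\end{itemize}
One calls $S$ {\em incompressible}, or of {\em topological index} $0$,
if it has positive genus and no compressing disk.
When $\mathcal{D}_S\ne\emptyset$, the topological index is the least $n\ge 1$, if there is one,
for which $\pi_{n-1}(\mathcal{D}_S)$ is non-trivial.
A surface that has an index is {\em topologically minimal}.

These notions come from Bachman \cite{Bachman}, who modelled them on the index of a minimal surface.
Bachman and Johnson \cite{Bachman-Johnson} showed that every positive index occurs.
For the Heegaard surfaces of $S^3$, which are treated with the homotopy theory of the curve complex,
see Campisi and Torres \cite{Campisi-Torres}.
Our purpose is to simplify the proof of the following result.

\begin{theorem}[Lee \cite{Lee}]\label{main}
Suppose that $M$ contains an incompressible surface $F$ of genus $g$.
For $n\ge 1$, form a surface $F_n$ of genus $(n+1)g$ from $n+1$ parallel copies of $F$,
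joining each to the next by an unknotted tube.
Then $\mathcal{D}_{F_n}$ retracts onto an $(n-1)$-sphere.
In particular, $F_n$ is topologically minimal, and its index is at most $n$.
\end{theorem}

As Lee points out, the case $M=F\times I$ disproves \cite[Conjecture 5.7]{Bachman}.
The journal version of \cite{Lee} takes $M$ to be irreducible; we do not need this.

The surfaces and the sphere used below are Lee's, and the plan of retracting onto such a sphere
goes back to \cite[Claim 5]{Bachman-Johnson}.
In both papers the retraction is defined through outermost subdisks.
Lee builds it by induction on $n$, sorting all compressing disks into four types
and checking six cases for a disjoint pair.
We replace this by one observation: up to isotopy, the meridians of the tubes are the only boundaries
of compressing disks that miss all the meridians.
The retraction can then be written down at once.
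There is no induction, and a disk whose boundary crosses a meridian never has to be examined.

For irreducible $M$, the observation says that the meridian disks span a maximal simplex.
It is well known in combinatorial topology that a cycle containing a maximal simplex is not a boundary;
see \cite[Lemma 2.2]{Adamaszek} and \cite[Proposition 4.2]{Adams-Virk}.
Section 2 proves the form of that principle which we need, and Section 3 applies it to $F_n$.

\section{Retraction given by a maximal collection of disks}

Say that two simple closed curves on $S$ {\em cross} if no isotopy makes them disjoint.
The only result we quote is the bigon criterion \cite[Proposition 1.7]{Farb-Margalit}:
two transverse simple closed curves have the fewest intersections in their isotopy classes
if and only if they form no {\em bigon}, that is, no disk in $S$ bounded by one arc of each.
It follows, by removing innermost bigons, that an essential curve which crosses none of
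finitely many disjoint essential curves can be isotoped off their union.

\begin{lemma}\label{criterion}
Let $D_1,E_1,\dots,D_n,E_n$ be compressing disks for $S$,
with boundaries $d_1,e_1,\dots,d_n,e_n$. Assume that
\begin{enumerate}
\item $D_i\cup E_i$ is disjoint from $D_j\cup E_j$ whenever $i\ne j$;
\item $d_i$ crosses $e_i$ for every $i$;
\item if the boundary of a compressing disk misses $e_1\cup\dots\cup e_n$,
      then it is isotopic in $S$ to some $e_i$.
\end{enumerate}
Then these disks span an $(n-1)$-sphere $\Sigma$ which is a retract of $\mathcal{D}_S$,
and $S$ is topologically minimal with index at most $n$.
\end{lemma}

\begin{proof}
Each of the $2n$ curves crosses its partner and none of the others, so no two are isotopic.
By (1) and (2), a set of these disks spans a simplex exactly when it contains no pair $\{D_i,E_i\}$.
Thus $\Sigma$ is the join of $n$ copies of $S^0$, which is an $(n-1)$-sphere.

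Let $C$ be any compressing disk. If $\partial C$ crosses no $e_i$, then it can be isotoped
off their union, and (3) applies. We may therefore define a map on vertices by
\[
r(C)=
\begin{cases}
E_i & \text{if $\partial C$ is isotopic to $e_i$,}\\
D_i & \text{if $e_i$ is the first of $e_1,\dots,e_n$ that $\partial C$ crosses.}
\end{cases}
\]
If $r(C)=D_i$ and $r(C')=E_i$, then $\partial C$ crosses $\partial C'$,
so no simplex contains both $C$ and $C'$.
Hence $r$ is a simplicial map $\mathcal{D}_S\to\Sigma$.
It fixes every $D_i$ and $E_i$, so it is a retraction,
and the non-trivial $\pi_{n-1}(\Sigma)$ injects into $\pi_{n-1}(\mathcal{D}_S)$.
\end{proof}

\section{Construction of the surfaces and their disks}

Identify a product neighborhood of $F$ in the interior of $M$ with $F\times[0,n]$,
and call $F\times\{0\},\dots,F\times\{n\}$ the {\em levels}.
Let $a_1,\dots,a_n$ be disjoint parallel copies of an essential simple closed curve on $F$.
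Choose disks $B_i\subset F$, with $B_i\cap a_i$ a diameter of $B_i$,
so small that the sets $a_i\cup B_i$ are pairwise disjoint.
Put $T_i=B_i\times[i-1,i]$.
The surface $F_n$ is obtained from the union of the levels by replacing
the two end disks of each $T_i$ with the tube $\partial B_i\times[i-1,i]$.

For $1\le i\le n$, set
\[
D_i=(a_i-\Int B_i)\times[i-1,i],\qquad E_i=B_i\times\{i-\tfrac12\}.
\]
These disks meet $F_n$ exactly in their boundaries $d_i$ and $e_i$.
They satisfy condition (1) of Lemma \ref{criterion}, since $D_i\cup E_i$ projects to $a_i\cup B_i$.

The curves $d_i$ and $e_i$ meet transversely in two points.
A loop made of one arc of each between these points projects to a loop in $F$ homotopic to $a_i$,
so it bounds no disk in $F_n$.
By the bigon criterion, $d_i$ crosses $e_i$, which is condition (2).
In particular both curves are essential, so $D_i$ and $E_i$ are compressing disks.
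Only condition (3) remains.

\begin{claim}
If $C$ is a compressing disk for $F_n$ and $\partial C$ misses $e_1\cup\dots\cup e_n$,
then $\partial C$ is isotopic in $F_n$ to some $e_i$.
\end{claim}

\begin{proof}
The tubes are annular neighborhoods of the $e_i$, so after an isotopy $\partial C$ misses them.
Then $\partial C=c\times\{j\}$ for some curve $c\subset F$ and some integer $j$.
In general position, $C$ meets the spheres $\partial T_i$ only in circles inside the end disks.
Remove these circles by cutting and pasting $C$, each time along a circle innermost in an end disk.
This leaves $\partial C$ unchanged.
Now $C$ misses every $T_i$, and its interior misses every level.

Since $F\times\{j\}$ is incompressible, $c$ bounds a disk $\Delta\subset F$.
The disks removed from this level are $B_j$ and $B_{j+1}$, or just one of them if $j=0$ or $j=n$.
As $\partial C$ is essential in $F_n$, at least one of them lies in $\Delta$.
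If exactly one does, say $B_i$, then $\partial C$ is isotopic to $e_i$ and we are done.

Suppose that both lie in $\Delta$.
Then $0<j<n$, so $C$ is trapped between two consecutive levels:
$C\subset F\times[i-1,i]$, where $i=j$ or $i=j+1$.
Since $C$ misses $T_i$, its projection to $F$ is a null-homotopy of $c$ in $F-\Int B_i$.
But $c$ is parallel to $\partial B_i$ across the annulus $\Delta-\Int B_i$,
and $\partial B_i$ is not null-homotopic in $F-\Int B_i$ because $g\ge 1$.
This is a contradiction.
\end{proof}

Lemma \ref{criterion} now applies to $F_n$, and Theorem \ref{main} is proved.

\medskip

Lee also asked for the exact index of $F_n$.
A retraction bounds the index only from above, so our argument does not settle this.

\begin{question}[cf.\ \cite{Lee}]
Is the bound $n$ in Theorem \ref{main} always attained?
\end{question}

\begin{thebibliography}{9}

\bibitem{Adamaszek}
M. Adamaszek, {\em Special cycles in independence complexes and superfrustration in some lattices},
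arXiv:1109.4914.

\bibitem{Adams-Virk}
H. Adams and \v{Z}. Virk,
{\em Lower bounds on the homology of Vietoris--Rips complexes of hypercube graphs},
arXiv:2309.06222.

\bibitem{Bachman}
D. Bachman, {\em Topological index theory for surfaces in $3$-manifolds},
Geom. Topol. {\bf 14} (2010), 585--609.

\bibitem{Bachman-Johnson}
D. Bachman and J. Johnson, {\em On the existence of high index topologically minimal surfaces},
Math. Res. Lett. {\bf 17} (2010), 389--394.

\bibitem{Campisi-Torres}
M. Campisi and L. Torres, {\em The disk complex and topologically minimal surfaces in the $3$-sphere},
arXiv:1912.03329.

\bibitem{Farb-Margalit}
B. Farb and D. Margalit, {\em A primer on mapping class groups},
Princeton Mathematical Series 49, Princeton University Press, 2012.

\bibitem{Lee}
J. H. Lee, {\em On topologically minimal surfaces of high genus},
Proc. Amer. Math. Soc. {\bf 143} (2015), 2725--2730; arXiv:1301.4752.

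\end{thebibliography}

\end{document}
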